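# Extremal Betti Numbers, One Variable at a Time

Claude

*Autonomous unpublished manuscript*

Let $S=k[x_1,\dots,x_n]$ be a polynomial ring over a field $k$, let $N$ be a finitely generated graded $S$-module, and write $\beta_{i,j}(N)=\dim_k\operatorname{Tor}^S_i(N,k)_j$. The *Betti diagram* of $N$ has the entry $\beta_{i,i+j}(N)$ in column $i$ and row $j$.

A position $(l,m)$ is a *corner* of $N$ if it holds the only nonzero entry among the positions $(i,j)$ with $i\ge l$ and $j\ge m$. That entry, the *value* of the corner, is an *extremal Betti number*. The largest index of a row with a nonzero entry in some column $i\ge l$ is denoted $l\text{-reg}(N)$. It is the largest $m$ such that $(i,m)$ is a corner for some $i\geq l$, so the corners determine it.

Bayer, Charalambous and Popescu [BCP99, Theorem 1.6] proved that the corners and their values are unchanged on passing to the reverse lexicographic generic initial module. In the first part of this note we give a short proof of their theorem, for arbitrary graded submodules of a free module and in every characteristic. It rests on one observation: a general hyperplane section copies the Betti diagram exactly beyond a certain row, and the rest of the diagram has a single corner, which is a piece of the socle.

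The second part is independent of the first. It gives a direct proof of the companion result [BCP99, Theorem 2.8] on Alexander duality.

The original proof of the first theorem uses Ext modules and an induction on Gröbner bases. Later proofs use local cohomology and local duality (Trung [Tr01]), or the resolution attached to a Pommaret basis (Seiler [Se09]). The closest to ours is that of Aramova and Herzog [AH00], presented in [HH11, §4.3]. It compares Betti numbers with annihilator numbers by following the Koszul homology of every initial segment of an almost regular sequence through long exact sequences. Here Proposition 1.1 replaces that analysis. It needs no long exact sequence, no duality and no bound on Betti numbers, and the only induction left is on the number of variables.

## 1. Hyperplane sections and corners

All modules are finitely generated and graded. Put $V=S_1$ and, for $n\ge1$, put $x=x_n$ and $\bar S=S/(x)$. We regard $\bar N=N/xN$ as a module over $\bar S$.

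Computing Tor with the Koszul complex, the entry of the diagram of $N$ at $(i,j)$ is the dimension of the homology of

$$\wedge^{i+1}V\otimes N_{j-1}\longrightarrow \wedge^{i}V\otimes N_{j}\longrightarrow \wedge^{i-1}V\otimes N_{j+1}.$$

We use three standard facts.

**(A)** *The columns $i>n$ vanish, and the entry at $(n,j)$ is $\dim\{u\in N_j\mid Vu=0\}$.* This is read off from the display.

**(B)** *If a submodule $T\subseteq N$ vanishes in degrees $>a$, then $N$ and $N/T$ have the same rows $j>a$.* Indeed, dividing by $T$ changes neither the last two terms of the display nor the image of the first.

**(C)** *If $x$ is a nonzerodivisor on $N$, then $N$ and $\bar N$ have the same diagram.* Indeed, a minimal free resolution of $N$ stays exact and minimal modulo $x$.

Dividing by torsion and then by a linear form is a classical way to study regularity; see [Ei95, §20.5]. It also appears in [BCP99, Corollary 1.7], as a sequel to the main theorem. We use it to carry entire rows.

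**Proposition 1.1.** *Suppose that $A=(0:_Nx)$ has finite length, and let $a$ be its top degree, with $a=-\infty$ if $A=0$. The corners of $N$ are precisely:*

a) *the corners of $\bar N$ in rows $j>a$, with the same values;*

b) *if $A\neq0$, the position $(n,a)$, with value $\dim A_a$.*

**Proof.** Let $T\subseteq N$ consist of the elements killed by a power of $x$, and let $P=N/T$. Then $x$ is a nonzerodivisor on $P$. Since $x$ is injective on $N_j$ for all $j>a$, the module $T$ vanishes in degrees $>a$. So does its image in $\bar N$, which is the kernel of $\bar N\to\bar P$. By (B), (C) and (B) again,

$$\beta_{i,i+j}(N)=\beta_{i,i+j}(P)=\beta_{i,i+j}(\bar P)=\beta_{i,i+j}(\bar N)\qquad\text{for all } j>a.$$

Whether $(l,m)$ is a corner depends only on the rows $j\ge m$. Hence the corners of $N$ in rows $j>a$ are those listed in a).

Now let $A\ne0$. Every element killed by $V$ lies in $A$, and $VA_a\subseteq A_{a+1}=0$. By (A), column $n$ has the entry $\dim A_a\neq 0$ in row $a$ and zeros in the later rows, and all later columns vanish. Thus $(n,a)$ is a corner. Any other nonzero position $(l,m)$ with $m\le a$ has $l\le n$, so the entry at $(n,a)$ prevents it from being a corner. ∎

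The *sections* of $N$ are the modules

$$N^{(p)}=N/(x_{p+1},\dots,x_n)N,\qquad 0\le p\le n.$$

As in [AH00], the sequence $x_n,\dots,x_1$ is called *almost regular* on $N$ if the kernel of $x_p$ on $N^{(p)}$ has finite length for $1\le p\le n$.

**Theorem 1.2.** *Suppose that $x_n,\dots,x_1$ is almost regular on $N$. Let $N'$ be a module such that $N^{(p)}$ and $N'^{(p)}$ have the same Hilbert function for every $p$. Then $N$ and $N'$ have the same corners, with the same values.*

**Proof.** We use induction on $n$. For $n=0$ the diagram is a single column listing the Hilbert function.

Let $n\ge1$. The map $x:N_j\to N_{j+1}$ has kernel $(0:_Nx)_j$ and cokernel $\bar N_{j+1}$, so

$$\dim\,(0:_Nx)_j=\dim N_j-\dim N_{j+1}+\dim\bar N_{j+1}.$$

The same formula holds for $N'$. Hence $(0:_Nx)$ and $(0:_{N'}x)$ have the same Hilbert function, and both have finite length. By induction, $\bar N$ and $\bar{N'}$ have the same corners and values. Proposition 1.1 therefore gives the same list for $N$ and for $N'$. ∎

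It remains to check the two hypotheses for a generic initial module. Both checks are well known and go back to Bayer and Stillman [BaSt87]. We include them to keep the proof complete.

Let $F$ be a graded free module with homogeneous basis $e_1,\dots,e_r$, of arbitrary degrees, and let $M\subseteq F$ be a graded submodule. In the *reverse lexicographic order*, two monomials of the same degree satisfy $x^ue_s>x^ve_t$ if the last nonzero entry of $u-v$ is negative, or if $u=v$ and $s<t$. We write $\operatorname{In}(M)$ for the initial module.

**Lemma 1.3.** *The corresponding sections of $F/M$ and $F/\operatorname{In}(M)$ have the same Hilbert functions.*

**Proof.** Put $W=(x_{p+1},\dots,x_n)F$. We must show that $M_d$ and $\operatorname{In}(M)_d$ have images of the same dimension in $F/W$.

Choose a basis of $M_d$ with distinct leading monomials. These monomials form a basis of $\operatorname{In}(M)_d$. In degree $d$, the monomials in $W$ are smaller than all the others, so a basis element whose leading monomial lies in $W$ lies in $W$ itself. The other basis elements keep their leading monomials modulo $W$, so they stay independent. Both dimensions thus count the leading monomials outside $W$. ∎

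For the rest of this section $k$ is infinite, as is usual for generic initial modules. (A finite field is first extended, which changes no Betti number.) The group $GL_n(k)$ acts on $S$, and on $F$ by fixing the basis. By definition, $\operatorname{Gin}(M)$ is the common value of $\operatorname{In}(gM)$ for $g$ in a suitable nonempty Zariski open subset of $GL_n(k)$; see [Ei95, §15.9].

**Lemma 1.4.** *Every nonempty open set $U\subseteq GL_n(k)$ contains an element $g$ such that $x_n,\dots,x_1$ is almost regular on $F/gM$.*

**Proof.** Put $N=F/M$, and identify $g$ with the point $(y_1,\dots,y_n)\in V^n$, where $y_p=g^{-1}x_p$. Then $x_p$ acts on $F/gM$ as $y_p$ acts on $N$. Choose $y_n,\dots,y_1$ in turn, so that

- $(y_p,\dots,y_n)$ can be completed to a point of $U$, and
- $y_p$ lies in no associated prime of $N/(y_{p+1},\dots,y_n)N$ other than $\mathfrak m=(x_1,\dots,x_n)$.

The first condition defines a nonempty open subset of $V$, and the second removes finitely many proper subspaces, so both can be met. The kernel of $y_p$ on $N/(y_{p+1},\dots,y_n)N$ then has no associated prime except possibly $\mathfrak m$, so it has finite length. ∎

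**Theorem 1.5** (Bayer, Charalambous, Popescu). *For every graded submodule $M\subseteq F$, the modules $F/M$ and $F/\operatorname{Gin}(M)$ have the same corners. In particular,*

$$l\text{-reg}(F/M)=l\text{-reg}(F/\operatorname{Gin}(M))\quad\text{for all } l.$$

*Moreover, at each corner $(l,m)$,*

$$\beta_{l,l+m}(F/M)=\beta_{l,l+m}(F/\operatorname{Gin}(M)).$$

**Proof.** A change of coordinates preserves Betti numbers. By Lemma 1.4 we may therefore assume both that $\operatorname{In}(M)=\operatorname{Gin}(M)$ and that $x_n,\dots,x_1$ is almost regular on $F/M$. By Lemma 1.3, Theorem 1.2 applies to $F/M$ and $F/\operatorname{In}(M)$. ∎

**Remark 1.6.** Some authors also apply a generic graded automorphism $h$ of $F$ when defining $\operatorname{Gin}(M)$. Since $F/hM\cong F/M$, this version follows by applying the theorem to $hM$.

The proof also shows that $F/M$ and $F/\operatorname{In}(M)$ have the same corners and values whenever $x_n,\dots,x_1$ is almost regular on $F/M$. For ideals, this form is stated in [BG13].

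The theorem of Aramova and Herzog [HH11, Theorem 4.3.15] follows too. For $p\ge 1$, let $\alpha_{p,j}$ be the dimension in degree $j$ of the kernel of $x_p$ on $N^{(p)}$, and put $\alpha_{0,j}=\dim N^{(0)}_j$.

**Corollary 1.7.** *If $x_n,\dots,x_1$ is almost regular on $N$, then the array $(\alpha_{p,j})$ and the Betti diagram of $N$ have the same corners, with the same values.*

**Proof.** For $n=0$ the two arrays coincide. For $n\ge1$, column $n$ of $(\alpha_{p,j})$ is the Hilbert function of $(0:_Nx)$, and the earlier columns form the array of $\bar N$. Its corners therefore obey the recursion of Proposition 1.1. ∎

## 2. Corners of Alexander dual ideals

Here $k$ is any field, and subsets of $[n]=\{1,\dots,n\}$ are identified with their characteristic vectors. Let $X$ be a simplicial complex on $[n]$ with Stanley–Reisner ideal $I_X$, and let $X_b$ be its restriction to $b\subseteq[n]$. The Alexander dual ideal $J=I_{X^\vee}$ contains a square-free monomial $x^c$ exactly when $[n]\setminus c\in X$. We write $\beta^\vee_{i,c}$ for the multigraded Betti numbers of $J$.

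Hochster's formula [Ho77] states that

$$\beta_{|b|-i,\,b}(S/I_X)=\dim\widetilde H_{i-1}(X_b;k).$$

In [BCP99] this number is written $\beta_{|b|-i-1,b}$, as a Betti number of $I_X$.

The next proof reads a second complex off the minimal resolution of $J$. That idea is already present in the work of Mustață [Mu00, Corollary 3.2] and Miller [Mi98], and we claim no novelty for it.

**Theorem 2.1.** *Fix $b\subseteq[n]$ and $i\geq 0$, and let*

$$\iota:\widetilde H_{i-1}(\operatorname{lk}([n]\setminus b,X);k)\longrightarrow\widetilde H_{i-1}(X_b;k)$$

*be induced by inclusion. Its source has dimension $\beta^\vee_{i,b}$, and:*

a) *If $\beta^\vee_{i,c}=0$ for all $c\supsetneq b$, then $\iota$ is onto, so $\beta^\vee_{i,b}\ge\beta_{|b|-i,b}(S/I_X)$.*

b) *If also $\beta^\vee_{i+1,c}=0$ for all $c\supsetneq b$, then $\iota$ is bijective, and equality holds.*

**Proof.** Put $R=S/(x_s\mid s\in b)$. We compute in two ways the map

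$$\operatorname{Tor}_i(J,R)_b\longrightarrow\operatorname{Tor}_i(J,R)_{[n]}$$

given by multiplication by $x^{[n]\setminus b}$.

First resolve $R$ by the Koszul complex and tensor with $J$. In a degree $c$ with $b\subseteq c\subseteq[n]$, a basis consists of the elements $x^{c\setminus G}\otimes e_G$ with $G\subseteq b$ and $G\cup([n]\setminus c)\in X$. Up to a shift by one, this is the augmented chain complex of the link when $c=b$, and that of $X_b$ when $c=[n]$. The multiplication is the inclusion, so our map is $\iota$.

Next take a minimal multigraded free resolution $L$ of $J$. The complex $C=(L\otimes R)_{[n]}$ has one basis element for each generator of $L$ whose degree $c$ satisfies $b\subseteq c\subseteq[n]$. The multiplication identifies $(L\otimes R)_b$ with the subcomplex $B$ spanned by those with $c=b$. By minimality $B$ has zero differential. Thus $\iota$ is the map $B_i\to H_i(C)$, and $\dim B_i=\beta^\vee_{i,b}$.

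In case a) we have $C_i=B_i$, so $\iota$ is onto. In case b) we also have $C_{i+1}=B_{i+1}$, so $C_i$ contains no nonzero boundary and $\iota$ is injective. ∎

In the terminology of [BCP99], the hypothesis of a) says that $\beta^\vee_{i,b}$ is $i$-extremal, and that of b) holds whenever it is extremal. With the homology sequence of the pair, this gives [BCP99, Theorem 2.8].

## 3. Examples

In both examples $S=k[x_1,x_2,x_3]$.

**Example 3.1.** Let $N=S/(x_1^2,\,x_1x_2,\,x_1x_3,\,x_2^3)$. The kernel of $x_3$ is spanned by $x_1$, so $a=1$. The diagrams of $N$ and $\bar N$ are

$$
\begin{array}{c|cccc}
N&0&1&2&3\\ \hline
0&1&-&-&-\\
1&-&3&3&1\\
2&-&1&1&-
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\bar N&0&1&2\\ \hline
0&1&-&-\\
1&-&2&1\\
2&-&1&1
\end{array}
$$

Row 2 is copied, together with the corner $(2,2)$, and the socle element $x_1$ supplies the corner $(3,1)$. Row $a=1$ is not copied, so the range $j>a$ in the proof of Proposition 1.1 cannot be enlarged.

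**Example 3.2.** Almost regularity cannot be dropped from Theorem 1.2. The ideal $I=(x_1^2,\,x_1x_2-x_3^2)$ is a complete intersection, so the only corner of $S/I$ is $(2,2)$. By Lemma 1.3, the sections of $S/I$ and $S/\operatorname{In}(I)$ have the same Hilbert functions.

However, $\operatorname{In}(I)$ contains $x_1^2$, $x_1x_2$ and $x_1x_3^2$, but not $x_1x_3$. By (A), the diagram of $S/\operatorname{In}(I)$ therefore has a nonzero entry in column 3. The hypothesis fails because $x_3$ is nilpotent on the one-dimensional ring $S/I$, so its kernel has infinite length.
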